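# Monotonicity of the cd-index under maps of spheres, and the sharp product bound for Gorenstein\* lattices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Posets are finite and graded, with $\hat0$, $\hat1$ and rank function $\rho$. A poset is *Gorenstein\* over a field $k$* if every open interval $(x,y)$ has the reduced $k$-homology of a sphere of dimension $\rho(y)-\rho(x)-2$. When no field is named we mean $\mathbb R$, as in [EK], or equivalently any field of characteristic $0$. Gorenstein\* over $\mathbb F_2$ implies Gorenstein\*. Face posets of polytopes and of regular CW spheres, and all their intervals, are Gorenstein\* over every field.

We write $\Psi_P$ for the cd-index of $P$. It has degree $n$ when $P$ has rank $n+1$. All inequalities between cd-indices are coefficientwise.

### Known results

Karu [K1] proved that $\Psi_P\ge0$ for Gorenstein\* posets. Ehrenborg and Karu [EK] proved that $\Psi_P\ge\Psi_Q$ whenever $P$ is a subdivision of $Q$. From this they deduced their main theorem: if $L$ is a Gorenstein\* lattice and $\hat0<x<\hat1$, then

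$$\Psi_L\ge\Psi_{[\hat0,x]}\,\Psi_{\operatorname{Pyr}[x,\hat1]},\qquad \Psi_L\ge\Psi_{\operatorname{Pyr}[\hat0,x]}\,\Psi_{[x,\hat1]}.\tag{1}$$

For polytopes this is due to Billera and Ehrenborg [BE]. The decomposition formula behind the subdivision theorem was later extended to Eulerian posets [DKT, St]. To my knowledge, (1) and the subdivision theorem remain the strongest general results of their kind, even for polytopes; see the survey [Ba, §3.2].

### New results

Let $P$ and $Q$ be Gorenstein\* posets of the same rank $n+1\ge2$. A *map* $\phi:P\to Q$ will mean an order-preserving map with $\phi^{-1}(\hat0)=\{\hat0\}$ and $\phi^{-1}(\hat1)=\{\hat1\}$. It induces a simplicial map between the order complexes of the proper parts. Its action on $\tilde H_{n-1}(\,\cdot\,;\mathbb Z)\cong\mathbb Z$ defines the degree $\deg\phi$ up to sign.

**Theorem A.** *Let $\phi:P\to Q$ be a map of Gorenstein\* posets of equal rank. Then $\Psi_P\ge\Psi_Q$ in each of the following cases.*

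1. *The degree of $\phi$ is odd, and $Q$ is Gorenstein\* over $\mathbb F_2$.*
2. *The degree of $\phi$ is nonzero, and $\phi$ either never lowers rank or never raises rank.*

Nothing is assumed about the fibres of $\phi$. A subdivision in the sense of [EK] never lowers rank. Its fibres $\phi^{-1}(\hat0,q]$, for $\hat0<q<\hat1$, are real homology balls, so its degree is nonzero by Quillen's fibre lemma. Case 2 therefore contains the subdivision inequality, and hence (1), in full generality. It also covers branched coverings and all simplicial maps of nonzero degree.

Case 1 allows maps that raise some ranks and lower others. This gives the optimal form of (1).

**Theorem B.** *Let $L$ be a Gorenstein\* lattice and let $\hat0=x_0<x_1<\dots<x_l=\hat1$. Suppose each $[x_{i-1},x_i]$ is Gorenstein\* over $\mathbb F_2$. Then*

$$\Psi_L\ \ge\ \Psi_{[x_0,x_1]\times\cdots\times[x_{l-1},x_l]}.$$

*In particular, $\Psi_L\ge\Psi_{[\hat0,x]\times[x,\hat1]}$ for every element $x$ of a lattice that is Gorenstein\* over $\mathbb F_2$.*

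The product is itself a Gorenstein\* lattice with the given intervals, so no better bound in terms of these intervals exists. Applying (1) to the product shows that the new bound dominates both bounds in (1). Recurrences for computing it are given in [EF].

For a polytope, Theorem B says that the cd-index is at least that of the free join of any face with its quotient. The toric $g$-polynomial is multiplicative on free joins, so this is the exact cd-analogue of Kalai's inequality, proved by Braden and MacPherson [BM], which motivated (1).

For example, suppose a $5$-polytope has an $M$-gonal face whose quotient is an $N$-gon. The two bounds (1) for the coefficient of $cdc^2$ are $0$ and $M-1$. Theorem B gives the sharp bound $MN$.

**Theorem C.** *Let $A\subset\mathbb R^n$ be an $n$-polytope. Every polytope $B\subset\mathbb R^n$ sufficiently close to $A$ in the Hausdorff metric satisfies $\Psi_B\ge\Psi_A$.*

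For face numbers, this semicontinuity goes back to [EGK].

The mod $2$ hypothesis in Theorem B is automatic for polytopes and regular CW spheres. I do not know whether it can be dropped for arbitrary real homology spheres.

**Sources of the method.** The sheaf operation in Lemma 3(a),(b) is Karu's [K1]; see also [EK, MY]. Realizing it by multiplication with scalars is in the spirit of [K2]. Anisotropy in characteristic $2$ is an idea of Papadakis and Petrotou [PP], developed in [APP, KX]. The main new step is Lemma 5, which compares Karu's operation on two different posets by degenerating over a valuation ring.

## 2. Theorem A implies Theorems B and C

**Proof of Theorem B.** Put $Q=\prod_i[x_{i-1},x_i]$. The proper part of a product of two nontrivial bounded posets is the suspension of the join of their proper parts [W]. Hence $Q$ is Gorenstein\* over $\mathbb F_2$. Define an order-preserving $\phi:L\to Q$ by

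$$\phi(y)_i=(y\vee x_{i-1})\wedge x_i.$$

We use two observations.

* If $y\ge x_{i-1}$ and $\phi(y)_i=x_i$, then $y\ge x_i$.
* If $y\le x_i$ and $\phi(y)_i=x_{i-1}$, then $y\le x_{i-1}$.

For $v\in[x_{i-1},x_i]$ we have $\phi(v)=(x_1,\dots,x_{i-1},v,x_i,\dots,x_{l-1})$. If $\phi(y)=\phi(v)$, repeated use of the observations gives $x_{i-1}\le y\le x_i$. Hence $y=\phi(y)_i=v$.

In particular, $\hat0$ and $\hat1$ have unique preimages. Moreover, a maximal chain of $L$ through all the $x_i$ is sent to a maximal chain of $Q$, and is its only preimage. So $\deg\phi=\pm1$, and Theorem A(1) applies. ∎

**Proof of Theorem C.** Assume $0\in\operatorname{int}A$. Write $A=\{h_i\le1\text{ for all }i\}$ with linear functions $h_i$ and facets $A_i=A\cap\{h_i=1\}$. By compactness there is $\epsilon\in(0,1)$ such that $\max_A\min_{i\in I}h_i<1-\epsilon$ whenever $\bigcap_{i\in I}A_i=\emptyset$. For $B$ close to $A$, these inequalities also hold with $B$ in place of $A$, and $0\in\operatorname{int}B$.

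For $B$ close to $A$, each nonempty proper face of $B$ lies in some half-space $\{h_i>1-\epsilon\}$. Otherwise, take $B_k\to A$ and a convergent sequence of offending faces. Its limit lies in $A$ and in a supporting hyperplane of $A$, hence in some facet $A_i$. This is a contradiction.

For a nonempty proper face $W$ of $B$, put

$$\phi(W)=\bigcap\{A_i: h_i>1-\epsilon\text{ on }W\}.$$

This is a nonempty proper face of $A$, and $\phi$ preserves order.

Realize $\phi$ on barycentric subdivisions as $|\phi|:\partial B\to\partial A$. If $y\in W$, then $|\phi|(y)\in\phi(W)$, so some $h_i$ is positive at both $y$ and $|\phi|(y)$. The straight-line homotopy from the inclusion of $\partial B$ to $|\phi|$ therefore avoids $0$. Hence $\deg\phi=\pm1$, and Theorem A(1) applies. ∎

## 3. Chains, sheaves and forms

Let $P_j$ be the set of elements of rank $j$. Given $\phi$, call $p\in P$ *regular* if $\rho(\phi p)=\rho(p)$.

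### 3.1. Cellular chains

We recall some standard facts; compare [MY]. An *incidence function* is a choice of signs $[y:x]$, for all covers $x\lessdot y$, such that $\partial y=\sum_x[y:x]\,x$ satisfies $\partial^2=0$. Define simplicial chains by $\operatorname{sd}(\hat0)=\emptyset$ and $\operatorname{sd}(y)=y*\operatorname{sd}(\partial y)$.

Every Gorenstein\* poset has an incidence function. Inductively, choose the signs at $y$ so that $\operatorname{sd}(\partial y)$ is a fundamental cycle of the orientable pseudomanifold $(\hat0,y)$. Fix incidence functions on $P$ and $Q$.

Let $C(P;k)$ be the resulting complex with basis $P\setminus\{\hat1\}$, graded by rank. Up to a degree shift, $\operatorname{sd}$ is a chain map to the augmented chain complex of the order complex. If $P$ is Gorenstein\* over $k$, filtering by rank shows that it is a quasi-isomorphism. Applying this to intervals shows that **the complex with basis $[x,y]$ is exact over $k$ whenever $x<y$.**

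**Lemma 1.** *Let $\phi:P\to Q$ be a map.*

(a) *If $Q$ is Gorenstein\* over $k$, there is a chain map $f:C(P;k)\to C(Q;k)$, written $f(p)=\sum_q f_{pq}\,q$, such that $f(\hat0)=\hat0$, $f_{pq}=0$ unless $q\le\phi p$, and $f(\partial\hat1)=\pm\deg\phi\cdot\partial\hat1$.*

(b) *If $\phi$ never lowers rank, there are numbers $e_p\in\mathbb Q$, for regular $p$, with $e_{\hat1}=1$ and $e_{\hat0}=\pm\deg\phi$, such that for every regular $\pi$ and every $r\gtrdot\phi\pi$,*

$$\sum_{\sigma\gtrdot\pi,\ \phi\sigma=r}[\sigma:\pi]\,e_\sigma=[r:\phi\pi]\,e_\pi.\tag{2}$$

*Proof.* (a) Construct $f(p)$ by induction on rank, using exactness of the complex on $[\hat0,\phi p]$. The chain maps $\operatorname{sd}\circ f$ and $\phi_\#\circ\operatorname{sd}$ are both carried by the cones $(\hat0,\phi p]$. They are therefore homotopic, and agree on top-dimensional cycles.

(b) Apply (a) over $\mathbb Q$ to the dual posets, with the same signs. The resulting map sends $p\ne\hat0$ to a combination of elements $q\ge\phi p$ of rank $\rho(p)$. This is a multiple $e_p\,\phi p$ if $p$ is regular, and zero otherwise. The chain map identity gives (2) for $\pi\ne\hat0$. The statement about fundamental cycles gives it for $\pi=\hat0$. ∎

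### 3.2. Karu's formula

For a function $a$ on $P$ and an element $x$ of rank less than $m$, put

$$(D_ma)(x)=\sum_{y\ge x,\ \rho(y)\le m}(-1)^{m-\rho(y)}a(y)\;-\;a(x).$$

The only fact about the cd-index needed for Theorem A is the following ([K1]; see also [EK, Appendix]).

**Karu's formula.** *Let $P$ be Gorenstein\* of rank $n+1$. Let $w$ be a cd-word of degree $n$ whose letters $d$ occupy the positions $(m_i,m_i+1)$, where $m_1<\dots<m_r$. Then the coefficient of $w$ in $\Psi_P$ is $(D_{m_1}\cdots D_{m_r}1)(\hat0)$.*

### 3.3. Sheaves

We work over a field or a discrete valuation ring. A *sheaf* $F$ on $P$ consists of finitely generated free modules $F_x$, for $x\ne\hat1$, and compatible maps $F_y\to F_x$, $a\mapsto a|_x$, for $x\le y$. The transposed map $F_x^*\to F_y^*$ is written $u\mapsto u|_y$.

The modules

$$C_j(F;x)=\bigoplus_{\sigma\in P_j,\ \sigma\ge x}F_\sigma$$

form a complex under the signed restriction maps $\partial$. Write $Z_j(F;x)$ and $H_j(F;x)$ for its cycles and homology, and put $C_j(F)=C_j(F;\hat0)$.

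Let $\Pi_jF$ be the sheaf $x\mapsto C_j(F;x)^*$. It is the direct sum, over $\sigma\in P_j$, of the constant sheaves $F_\sigma^*$ on $[\hat0,\sigma]$. A morphism $\Pi_jF\to H$ is thus the same as an arbitrary family of linear maps $F_\sigma^*\to H_\sigma$, $\sigma\in P_j$. The transpose of $\partial$ is a morphism $\delta:\Pi_{j-1}F\to\Pi_jF$.

Over a field, let $\varepsilon:\Pi_jF\to T_jF$ be the cokernel of $\delta$. Then $(T_jF)_x=Z_j(F;x)^*$. This is $F_x^*$ in rank $j$ and zero above rank $j$. We also write $\delta$ for the induced map $T_{j-1}F\to\Pi_jF$.

Say that $F$ has *depth $\ge j$* if $H_i(F;x)=0$ for all $x$ and all $i<j$. In that case each stalk of rank less than $j$ is spanned by restrictions from the elements covering it, and the sequences

$$0\to T_{i-1}F\xrightarrow{\ \delta\ }\Pi_iF\xrightarrow{\ \varepsilon\ }T_iF\to0\qquad(i\le j)\tag{3}$$

are exact.

### 3.4. Forms

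A *symmetric $j$-chain* of $F$ is a chain $t\in C_j(F\otimes F)$ whose components are symmetric tensors. We view $t_\sigma$ both as a bilinear form on $F_\sigma^*$ and as a map $F_\sigma^*\to F_\sigma$. Thus

$$(\partial t)_\pi(u,v)=\sum_{\sigma\gtrdot\pi}[\sigma:\pi]\,t_\sigma(u|_\sigma,v|_\sigma).$$

The maps $t_\sigma$ define a morphism $\alpha_t:\Pi_jF\to F$, and $\alpha_t\delta=\alpha_{\partial t}$. So a symmetric cycle $z$ over a field induces $\alpha_z:T_jF\to F$.

A form $b$ is *anisotropic* if $b(u,u)\neq0$ for all $u\ne0$. It is then nondegenerate on every subspace. A chain is called anisotropic or nondegenerate if all its components are.

In characteristic $2$, the function $u\mapsto b(u,u)$ is additive for symmetric $b$. Hence, for any family $u=(u_\pi)_{\pi\in P_{j-1}}$ with $u_\pi\in F_\pi^*$,

$$\sum_\pi(\partial t)_\pi(u_\pi,u_\pi)=\sum_\sigma t_\sigma\big((\delta u)_\sigma,(\delta u)_\sigma\big)\qquad(\text{characteristic }2).\tag{4}$$

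**Lemma 2.** *Anisotropy is preserved by purely transcendental extensions. If forms $b_i$ are anisotropic over $K$ and the $x_i$ are indeterminates, then the orthogonal sum $\bigoplus_i\pm x_ib_i$ is anisotropic over $K(x)$.*

*Proof.* Clear denominators and fix a monomial order. For a nonzero polynomial vector $u_i$, the polynomial $b_i(u_i,u_i)$ is nonzero and its leading monomial is a square. The nonzero terms $x_ib_i(u_i,u_i)$ therefore have distinct leading monomials. ∎

A *generic diagonal chain* is one whose components are diagonal matrices, in some bases, with independent new indeterminates as entries. Suppose $F_\pi^*\to\bigoplus_{\sigma\gtrdot\pi}F_\sigma^*$ is injective for all $\pi\in P_{j-1}$. By Lemma 2, $\partial t$ is then anisotropic in each of two cases:

* $t$ is a generic diagonal $j$-chain;
* $t$ is obtained from an anisotropic $j$-chain by multiplying its components by independent new indeterminates.

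**Lemma 3.** *Work over a field over which $P$ is Gorenstein\*. Let $F$ have depth $\ge m$, and let $z$ be a nondegenerate symmetric $m$-cycle of $F$.*

(a) *The map $\alpha_z:T_mF\to F$ is surjective in ranks $\le m$.*

*Now let $m\ge1$ and put $F'=\ker\alpha_z$. View $z^{-1}=(z_\pi^{-1})_\pi$ as a symmetric $m$-chain of $T_mF$, and put $z'=\partial(z^{-1})$.*

(b) *The sheaf $F'$ vanishes in ranks $\ge m$ and has depth $\ge m-1$. In ranks less than $m$ we have $\dim F'=D_m\dim F$.*

(c) *The chain $z'$ is a nondegenerate symmetric $(m-1)$-cycle of $F'$, and $\alpha_{z'}:T_{m-1}F'\to F'$ is an isomorphism.*

(d) *Suppose the characteristic is $2$, $F$ has depth $\ge m+1$, and $z=\partial\theta$ with $\bigoplus_\sigma\theta_\sigma$ anisotropic. Then $z'$ is anisotropic.*

*Proof.* (a) The map is bijective in rank $m$, and the stalks of rank $m$ generate all lower stalks.

(b) The complex $C(\Pi_iF;x)$ is exact unless $\rho(x)=i$, in which case it is $F_x^*$ in degree $i$. By (3) and induction, for $\rho(x)\le m$ the homology of $C(T_mF;x)$ is $F_x^*$, concentrated in degree $m$.

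Let $F_{\le m}$ be $F$ with the stalks above rank $m$ set to zero. The exact sequence

$$0\to F'\to T_mF\to F_{\le m}\to0\tag{5}$$

shows that $F'$ has depth $\ge m-1$ and that $\dim F'_x=\dim Z_m(F;x)-\dim F_x$. Taking the Euler characteristic of $C(F_{\le m};x)$ gives the formula.

(c) Let $\tau\in P_{m-1}$. As a map $Z_m(F;\tau)\to(T_mF)_\tau$, the tensor $z'_\tau$ is

$$y\longmapsto\varepsilon\big(([\pi:\tau]\,z_\pi^{-1}y_\pi)_\pi\big).\tag{6}$$

Applying $\alpha_z$ gives $\partial y=0$. By symmetry, $z'_\tau\in F'_\tau\otimes F'_\tau$.

As a form, $z'_\tau$ is the restriction of the nondegenerate form $\bigoplus_\pi[\pi:\tau]z_\pi^{-1}$ to $Z_m(F;\tau)$, a subspace of codimension $\dim F_\tau$. Its rank is therefore at least $\dim Z_m(F;\tau)-\dim F_\tau=\dim F'_\tau$. So $z'$ is nondegenerate, and $\alpha_{z'}$ is surjective by (a).

For $\rho(x)<m$, the homology sequence of (5) gives

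$$\dim Z_{m-1}(F';x)=\dim Z_m(F;x)-\dim F_x=\dim F'_x.$$

Hence $\alpha_{z'}$ is an isomorphism.

(d) Suppose $z'_\tau(y,y)=0$ with $y\in Z_m(F;\tau)$, and put $u_\pi=z_\pi^{-1}y_\pi$. Then $\sum_\pi z_\pi(u_\pi,u_\pi)=0$, so $\delta u=0$ by (4). By (3), $\varepsilon u=0$. By (6), this says $z'_\tau y=0$. By nondegeneracy, $y$ restricts to zero on $F'_\tau$. ∎

## 4. Comparing Karu's operation on two posets

Fix a map $\phi:P\to Q$. Let $O$ be a discrete valuation ring with uniformizer $\varpi$, residue field $K$, and fraction field $\mathbb K$ of characteristic $0$. Assume that $Q$ is Gorenstein\* over $K$. A bar denotes reduction to $K$.

An *extension* of $O$ means a finite sequence of steps of two kinds:

* adjoining an indeterminate, that is, passing to $O[x]_{(\varpi)}$, whose residue field is $K(x)$;
* adjoining a cube root of the uniformizer, which leaves $K$ unchanged.

All data are extended by scalars without change of notation. For a sheaf $G$ on $Q$, put $(\phi^*G)_p=G_{\phi p}$. We use the same symbol for a morphism and its pullback.

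**Definition 4.** A *$j$-model* is a sheaf $\mathcal F$ over $O$ on $P$ such that $\mathcal F\otimes\mathbb K$ has depth $\ge j$, and $\bigoplus_{\sigma\gtrdot\pi}\mathcal F_\sigma\to\mathcal F_\pi$ is surjective whenever $\rho(\pi)<j$.

A *$j$-comparison* $(\mathcal F,G,\mu,\nu)$ consists of a $j$-model $\mathcal F$, a sheaf $G$ over $K$ on $Q$ of depth $\ge j$, and morphisms

$$\mu:\bar{\mathcal F}\to\phi^*G,\qquad\nu:T_j\bar{\mathcal F}\to\phi^*T_jG.$$

For regular $p\in P_j$, put $E_p=\nu_p\mu_p^*\in\operatorname{End}(G_{\phi p}^*)$.

The reduction $\bar{\mathcal F}$ is not required to have depth $\ge j$.

**Lemma 5.** *Let $m\ge1$. Let $(\mathcal F,G,\mu,\nu)$ be an $m$-comparison in which $\mathcal F$ is an $(m+1)$-model and $G$ has depth $\ge m+1$. Let $z$ and $\zeta$ be symmetric $m$-cycles of $\mathcal F$ and $G$, with $\zeta$ nondegenerate. Assume:*

* **(H1)** *$\delta\nu=\lambda\delta$ for some morphism $\lambda:\Pi_{m+1}\bar{\mathcal F}\to\phi^*\Pi_{m+1}G$.*
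* **(H2)** *$\mu\alpha_{\bar z}=\alpha_\zeta\nu$.*
* **(H3)** *$\ker\bar z_\pi\subseteq\ker\nu_\pi$ for every $\pi\in P_m$.*

*Let $G'$ and $\zeta'$ be obtained from $G$ and $\zeta$ by Lemma 3. After an extension of $O$, there are an $(m-1)$-comparison $(\mathcal F',G',\mu',\nu')$ and a symmetric $(m-1)$-cycle $z'$ of $\mathcal F'$ with the following properties.*

* **(K1)** *$\operatorname{rank}\mathcal F'=D_m\operatorname{rank}\mathcal F$ and $\mu'\alpha_{\bar z'}=\alpha_{\zeta'}\nu'$.*
* **(K2)** *There is a chain $b\in C_m(\phi^*(T_mG\otimes T_mG))$ such that $b_\pi=E_\pi\zeta_{\phi\pi}^{-1}$ for regular $\pi$, $(\partial b)_\tau=\zeta'_{\phi\tau}E'_\tau$ for regular $\tau$, and $(\partial b)_\tau=0$ when $\rho(\phi\tau)\ge m$.*
* **(K3)** *For each $\tau\in P_{m-1}$ and $y\in(\bar{\mathcal F}'_\tau)^*$ there are $u_\pi\in\bar{\mathcal F}_\pi^*$, for $\pi\gtrdot\tau$, with*
$$\bar z'_\tau(y,y)=\sum_\pi[\pi:\tau]\,\bar z_\pi(u_\pi,u_\pi),\qquad\mu'_\tau\bar z'_\tau y=\sum_\pi[\pi:\tau]\,(\nu_\pi u_\pi)|_{\phi\tau}.$$

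*Proof.* **Step 1: perturb $z$.** Take a generic diagonal $(m+1)$-chain $h$ of $\mathcal F$ and one more indeterminate $s$. Replace $z$ by $z+\varpi s\,\partial h$. This does not change $\bar z$. Since $\mathcal F$ is an $(m+1)$-model, $\partial\bar h$ is anisotropic.

For $\pi\in P_m$, choose a basis of $\mathcal F_\pi^*$ over the original ring whose last vectors reduce to a basis of $\ker\bar z_\pi$. The perturbed form has matrix

$$\begin{pmatrix}A&\varpi B\\ \varpi B^{T}&\varpi(C+sH)\end{pmatrix}.$$

Here $A$ and $H$ are invertible over $O$, and $C$ and $H$ do not involve $s$. Hence $C+sH$ is invertible over $O$. Taking the Schur complement of $A$ gives an orthogonal decomposition

$$\mathcal F_\pi^*=U_\pi\oplus R_\pi,\qquad \bar R_\pi=\ker\bar z_\pi,$$

in which $z_\pi|_{U_\pi}$ and $\varpi^{-1}z_\pi|_{R_\pi}$ are unimodular.

In particular, $z$ is nondegenerate on $F=\mathcal F\otimes\mathbb K$. Let $F'$ and $z'$ be given by Lemma 3.

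**Step 2: choose lattices.** Lift $\Pi_{m+1}G$ to a sheaf $\Lambda$ over $O$ by lifting each of its constant summands. Lift $\lambda$ to $\tilde\lambda:\Pi_{m+1}\mathcal F\to\phi^*\Lambda$, and put

$$\gamma=\tilde\lambda\delta:T_mF\to\phi^*(\Lambda\otimes\mathbb K).$$

By (H1), $\gamma$ maps $\mathcal F_\pi^*$ into $\Lambda_{\phi\pi}$, with reduction $\delta\nu_\pi$. By (H3), $\gamma(R_\pi)\subseteq\varpi\Lambda_{\phi\pi}$.

Now adjoin $\eta=\varpi^{1/3}$, and put

$$N_\pi=U_\pi\oplus\eta^{-2}R_\pi\subset F_\pi^*.$$

Then

$$\gamma(\eta^{-2}R_\pi)\subseteq\eta\Lambda_{\phi\pi},\qquad z_\pi(\eta^{-2}R_\pi)\subseteq\eta\mathcal F_\pi.\tag{7}$$

The $R_\pi$-part of $z_\pi^{-1}$ lies in $\eta^{-3}R_\pi\otimes R_\pi=\eta\,(\eta^{-2}R_\pi)^{\otimes2}$. So $z_\pi^{-1}$ lies in $N_\pi\otimes N_\pi$, and its reduction there is

$$g_\pi=(\bar z_\pi|_{\bar U_\pi})^{-1}\in\bar U_\pi\otimes\bar U_\pi.$$

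Let $\mathcal T\subset T_mF$ be the sheaf over $O$ generated by the $N_\pi$. By (7), $\gamma$ maps $\mathcal T$ into $\phi^*\Lambda$, and its reduction lands in the pullback of $\delta(T_mG)\cong T_mG$. We obtain an $O$-linear morphism

$$\kappa:\mathcal T\to\phi^*T_mG.$$

It sends $u\in U_\pi$ to $\nu_\pi\bar u$, and it kills $\eta^{-2}R_\pi$. Also $\alpha_z(\mathcal T)\subseteq\mathcal F$. Checking on generators with (H2) and (7) gives

$$\alpha_\zeta\kappa(u)=\mu\big(\overline{\alpha_zu}\big)\qquad\text{for all }u\text{ in }\mathcal T.\tag{8}$$

**Step 3: define the new comparison.** For $\tau\in P_{m-1}$, put $\mathcal F'_\tau=\mathcal T_\tau\cap F'_\tau$. Let $\mathcal F'\subseteq\mathcal T$ be generated by these stalks. Since $F'$ is generated in rank $m-1$, we have $\mathcal F'\otimes\mathbb K=F'$. So $\mathcal F'$ is an $(m-1)$-model.

By (8), $\kappa$ induces $\mu':\bar{\mathcal F}'\to\phi^*G'$. The tensor $z'_\tau$ lies in both $\mathcal T_\tau^{\otimes2}$ and $(F'_\tau)^{\otimes2}$, and $\mathcal F'_\tau$ is a direct summand of $\mathcal T_\tau$. Hence $z'$ is a cycle of $\mathcal F'$. Using Lemma 3(c) on $Q$, define

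$$\nu'=\alpha_{\zeta'}^{-1}\mu'\alpha_{\bar z'}.$$

Then (K1) holds.

**Step 4: verify (K2).** Put $b_\pi=(\kappa\otimes\kappa)(z_\pi^{-1})=\nu_\pi g_\pi\nu_\pi^*$. The map $g_\pi\bar z_\pi$ is the projection onto $\bar U_\pi$ along $\bar R_\pi$. For regular $\pi$, (H2) and (H3) therefore give

$$b_\pi\zeta_{\phi\pi}=\nu_\pi g_\pi\bar z_\pi\mu_\pi^*=\nu_\pi\mu_\pi^*=E_\pi.$$

Since $z'=\partial(z^{-1})$, we have $(\partial b)_\tau=\mu'_\tau\bar z'_\tau(\mu'_\tau)^*$. For regular $\tau$ this equals $\zeta'_{\phi\tau}E'_\tau$. If $\rho(\phi\tau)\ge m$ it is zero, because $G'_{\phi\tau}=0$.

**Step 5: verify (K3).** Extend $y$ to a functional on $\bar{\mathcal T}_\tau$. Let $y_\pi$ be its pullback to $\bar U_\pi$, and put $u_\pi=g_\pi y_\pi$. The reduction of $z'_\tau$ is the image of $\sum_\pi[\pi:\tau]g_\pi$, and $g_\pi(y_\pi,y_\pi)=\bar z_\pi(u_\pi,u_\pi)$. Both identities follow. ∎

## 5. Proof of Theorem A

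Fix a cd-word $w$ of degree $n$. Take $O=\mathbb Z_{(2)}$ in case 1 and $O=\mathbb Q[\varpi]_{(\varpi)}$ in case 2.

Start with the constant sheaves $\mathcal F=O$ and $G=K$, and with $\mu=\mathrm{id}$. Take the symmetric $n$-cycles $z_p=[\hat1:p]$ and $\zeta_q=[\hat1:q]$. The map $\alpha_\zeta:T_nG\to G$ is an isomorphism, since it is surjective and all stalks have dimension one. Put $\nu=\alpha_\zeta^{-1}\mu\alpha_{\bar z}$. This is the *initial* $n$-comparison.

In each case we define a class of *good* comparisons, containing the initial one, with three properties.

* **The $c$-step.** For $j\ge1$, a good $j$-comparison yields a good $(j-1)$-comparison with the same sheaves.
* **The $d$-step.** For $j\ge2$, a good $j$-comparison yields a good $(j-2)$-comparison in which the functions $\operatorname{rank}\mathcal F$ and $\dim G$ are replaced by their images under $D_{j-1}$.
* **The end.** In a good $0$-comparison, $E_{\hat0}$ is invertible.

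Extensions of $O$ are allowed in both steps.

These properties prove the theorem. Read $w$ from right to left and perform the corresponding steps. By Karu's formula, in the resulting $0$-comparison, $\operatorname{rank}\mathcal F_{\hat0}$ and $\dim G_{\hat0}$ are the coefficients of $w$ in $\Psi_P$ and $\Psi_Q$. Since $E_{\hat0}=\nu_{\hat0}\mu_{\hat0}^*$ is invertible, $\mu_{\hat0}^*$ is injective. Thus $\operatorname{rank}\mathcal F_{\hat0}\ge\dim G_{\hat0}$.

### 5.1. Case 1: odd degree

Here $K$ has characteristic $2$. Fix $f$ as in Lemma 1(a), over $\mathbb F_2$.

Call a $j$-comparison *good* if it is equipped with symmetric $j$-cycles $z$ of $\mathcal F$ and $\zeta$ of $G$ satisfying the following conditions.

* **(G1)** The cycle $\zeta$ is anisotropic, and $\mu\alpha_{\bar z}=\alpha_\zeta\nu$.
* **(G2)** For each $q\in Q_j$, we have $\sum_{p\in P_j,\ \phi p=q}f_{pq}E_p=\mathrm{id}$.
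* **(G3)** For each $q\ne\hat1$ and each family $u_p\in\bar{\mathcal F}_p^*$, indexed by the $p\in P_j$ with $\phi p\ge q$,
$$\sum_p\bar z_p(u_p,u_p)=0\quad\Longrightarrow\quad\sum_p(\nu_pu_p)|_q=0.$$

These conditions survive extensions of $O$. For (G1), use Lemma 2. For (G3), a symmetric form $b$ over $K$ satisfies

$$b\Big(\sum_Iu_Ix^I,\sum_Iu_Ix^I\Big)=\sum_Ib(u_I,u_I)\,x^{2I},$$

so its isotropic vectors over $K(x)$ are spanned by those over $K$.

The initial comparison is good. Condition (G2) says that $\deg\phi$ is odd, and (G3) follows from $\sum u_p^2=(\sum u_p)^2$. For $j=0$, condition (G2) says that $E_{\hat0}=\mathrm{id}$.

**The $c$-step.** Let $K_0$ be the current residue field. Adjoin an indeterminate $\ell_q$ for every $q\in Q\setminus\{\hat1\}$, of every rank. Put

$$t_\sigma=\ell_{\phi\sigma}z_\sigma,\qquad\theta_q=\ell_q\zeta_q,\qquad z^-=\partial t,\qquad\zeta^-=\partial\theta.$$

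By Lemma 2, both $\bigoplus_q\theta_q$ and $\zeta^-$ are anisotropic.

For each $q\neq\hat1$, choose a linear map $S_q:(T_jG)_q\to(\Pi_jG)_q$ with

$$\varepsilon S_q=\mathrm{id},\qquad\alpha_\theta S_q=\ell_q\alpha_\zeta.\tag{9}$$

For $\rho(q)>j$ take zero, and for $\rho(q)=j$ take the identity. For $\rho(q)<j$, the map $\alpha_\theta\delta=\alpha_{\zeta^-}$ is surjective at $q$ by Lemma 3(a). By (3), the map

$$(\varepsilon,\alpha_\theta):(\Pi_jG)_q\to(T_jG)_q\oplus G_q$$

is then surjective, so $S_q$ exists.

Define $\lambda:\Pi_j\bar{\mathcal F}\to\phi^*\Pi_jG$ by $\lambda_\sigma=S_{\phi\sigma}\nu_\sigma$. By (9) and (G1),

$$\varepsilon\lambda=\nu\varepsilon,\qquad\alpha_\theta\lambda=\mu\alpha_{\bar t}.$$

By the first identity and (3), there is a unique morphism $\nu^-:T_{j-1}\bar{\mathcal F}\to\phi^*T_{j-1}G$ with $\delta\nu^-=\lambda\delta$. We check that $(\mathcal F,G,\mu,\nu^-)$, with $z^-$ and $\zeta^-$, is good.

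*Condition (G1).* We have $\alpha_{\zeta^-}\nu^-=\alpha_\theta\lambda\delta=\mu\alpha_{\bar t}\delta=\mu\alpha_{\bar z^-}$.

*Condition (G2).* Fix $q\in Q_{j-1}$ and $v\in G_q^*$. Put $v_p=\mu_p^*(v|_{\phi p})$ whenever $\phi p\ge q$. Let $\pi$ range over $P_{j-1}$ and $\sigma$ over $P_j$, with images $\ge q$. Restricting all terms to $q$ and using $f\partial=\partial f$, we get

$$\begin{aligned}
\delta\sum_\pi f_{\pi q}\,\nu^-_\pi v_\pi
&=\sum_\sigma\Big(\sum_{\pi\lessdot\sigma}[\sigma:\pi]f_{\pi q}\Big)\lambda_\sigma v_\sigma\\
&=\sum_{r\gtrdot q}[r:q]\sum_\sigma f_{\sigma r}\,\lambda_\sigma v_\sigma\\
&=\sum_{r\gtrdot q}[r:q]\,v|_r\;=\;\delta v.
\end{aligned}$$

The third equality is the old (G2), because $\lambda_\sigma=\nu_\sigma$ if $\phi\sigma=r$, and $\lambda_\sigma=0$ if $\phi\sigma>r$. Now $\delta$ is injective on $T_{j-1}G$, and $\nu^-_\pi=0$ if $\phi\pi>q$. This gives the new (G2).

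*Condition (G3).* Suppose $\sum_\pi\bar z^-_\pi(u_\pi,u_\pi)=0$, where $\phi\pi\ge q$ for all $\pi$ in the sum. Put $v=\delta u$. By (4),

$$\sum_{r\ge q}\ell_r\sum_{\sigma\in P_j,\ \phi\sigma=r}\bar z_\sigma(v_\sigma,v_\sigma)=0.$$

The forms $\bar z_\sigma$ are symmetric and defined over $K_0$. Each inner sum is therefore a $K_0$-linear combination of squares, and lies in the subfield generated over $K_0$ by the squares of the new indeterminates. The $\ell_r$ are linearly independent over this subfield, so every inner sum vanishes.

The old (G3), applied at $r$, gives $\sum_{\phi\sigma=r}\nu_\sigma v_\sigma=0$ for each $r$. Therefore

$$\delta\sum_\pi(\nu^-_\pi u_\pi)|_q=\sum_{r\ge q}\Big(S_r\sum_{\phi\sigma=r}\nu_\sigma v_\sigma\Big)\Big|_q=0.$$

Injectivity of $\delta$ gives the new (G3).

**The $d$-step.** First perform the $c$-step, and put $m=j-1$. Rename the resulting good $m$-comparison $(\mathcal F,G,\mu,\nu)$, with cycles $z$ and $\zeta=\partial\theta$.

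Hypothesis (H1) holds by construction, and (H2) is part of (G1). Hypothesis (H3) follows from (G3) applied to a single vector, with $q=\phi\pi$. So Lemma 5 applies. We check that its output is good.

*Condition (G1).* This follows from (K1) and Lemma 3(d).

*Condition (G2).* For any sheaf $H$ on $Q$, the map $f$ induces a chain map $C(\phi^*H)\to C(H)$. It sends $a\in H_{\phi p}$, placed at $p$, to $(f_{pq}\,a|_q)_q$.

Take $H=T_mG\otimes T_mG$, which vanishes above rank $m$. By (K2) and (G2), we have $fb=\zeta^{-1}$. Hence $f(\partial b)=\zeta'$. By (K2), the component of this identity at $q\in Q_{m-1}$ reads

$$\sum_{\tau\in P_{m-1},\ \phi\tau=q}f_{\tau q}\,\zeta'_qE'_\tau=\zeta'_q.$$

Cancelling $\zeta'_q$ gives the new (G2).

*Condition (G3).* Suppose $\sum_\tau\bar z'_\tau(y_\tau,y_\tau)=0$, where $\phi\tau\ge q$ for all $\tau$ in the sum. Let $u_{\tau\pi}$ be the vectors given by (K3) for $y_\tau$, and put $u_\pi=\sum_\tau u_{\tau\pi}$. By additivity in characteristic $2$, we have $\sum_\pi\bar z_\pi(u_\pi,u_\pi)=0$. Now (K1), (K3) and (G3) give

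$$\alpha_{\zeta'}\sum_\tau(\nu'_\tau y_\tau)|_q=\sum_\tau(\mu'_\tau\bar z'_\tau y_\tau)|_q=\sum_\pi(\nu_\pi u_\pi)|_q=0.$$

Since $\alpha_{\zeta'}$ is an isomorphism, the new (G3) follows. This proves case 1.

### 5.2. Case 2: nonzero degree

Dualizing both posets reverses all cd-words, so we may assume that $\phi$ never lowers rank. Take the numbers $e_p$ of Lemma 1(b).

Call a $j$-comparison *good* if $E_p=e_p\cdot\mathrm{id}$ for every regular $p\in P_j$. The initial comparison is good, by (2) with $r=\hat1$. For $j=0$, the map $E_{\hat0}$ is invertible because $e_{\hat0}=\pm\deg\phi\ne0$.

**The $c$-step.** For $\sigma\in P_j$ we have $\rho(\phi\sigma)\ge j$, so $(T_jG)_{\phi\sigma}=(\Pi_jG)_{\phi\sigma}$. Put $\lambda_\sigma=\nu_\sigma$. Then $\varepsilon\lambda=\nu\varepsilon$, and we define $\nu^-$ by $\delta\nu^-=\lambda\delta$ as before.

For regular $\pi\in P_{j-1}$ and $v\in G_{\phi\pi}^*$, equation (2) gives

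$$\delta\nu^-_\pi\mu_\pi^*v=\sum_{\sigma\gtrdot\pi,\ \sigma\text{ regular}}[\sigma:\pi]\,e_\sigma\,v|_{\phi\sigma}=e_\pi\,\delta v.$$

So the new comparison is good.

**The $d$-step.** Put $m=j-1$. We first make $\mu_\sigma$ surjective for every regular $\sigma\in P_j$. For each such $\sigma$, add to $\mathcal F$ a direct summand which is the constant sheaf on $[\hat0,\sigma]$ with stalk a free module lifting $G_{\phi\sigma}$. On this summand, define $\mu$ by the identity at $\sigma$, and define $\nu$ to be zero.

The result is again a good $j$-comparison. The function $D_m\operatorname{rank}\mathcal F$ is unchanged, because the Euler relation shows that $D_m$ kills the indicator function of $[\hat0,\sigma]$.

Construct $\lambda$ and $\nu^-$ as in the $c$-step. Let $\theta$ be a generic diagonal $j$-chain of $G$. Then $\zeta=\partial\theta$ is nondegenerate.

For regular $\sigma\in P_j$, put $q=\phi\sigma$ and choose a right inverse $\iota$ of $\mu_\sigma$. Define

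$$\bar t_\sigma=\iota\,\theta_q\nu_\sigma+\nu_\sigma^*\theta_q\,\iota^*-e_\sigma\,\iota\,\theta_q\,\iota^*.$$

This form is symmetric. Since $\mu_\sigma\nu_\sigma^*=e_\sigma\,\mathrm{id}$, it satisfies $\mu_\sigma\bar t_\sigma=\theta_q\nu_\sigma$. For the other $\sigma\in P_j$, put $\bar t_\sigma=0$. Then $\mu\alpha_{\bar t}=\alpha_\theta\lambda$.

Lift $\bar t$ to a symmetric chain $t$ over $O$, and put $z=\partial t$. The good $m$-comparison $(\mathcal F,G,\mu,\nu^-)$ satisfies (H1) and (H2). Hypothesis (H3) follows from (H2), because $\alpha_\zeta$ is injective in ranks $\ge m$ and $\phi$ never lowers rank.

Apply Lemma 5. In (K2) we have $b_\pi=e_\pi\zeta_{\phi\pi}^{-1}$ for regular $\pi$. For the other $\pi$ we have $b_\pi=0$, since $T_mG$ vanishes above rank $m$. For regular $\tau\in P_{m-1}$, equation (2) now gives

$$\zeta'_{\phi\tau}E'_\tau=(\partial b)_\tau=e_\tau\big(\partial(\zeta^{-1})\big)_{\phi\tau}=e_\tau\zeta'_{\phi\tau}.$$

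Hence $E'_\tau=e_\tau\,\mathrm{id}$, and the new comparison is good. This completes the proof of Theorem A. ∎
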